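\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{The Isotropic Semicircle Law by Reflection of a Single Row}
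\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the isotropic local semicircle law of Knowles and Yin for Wigner
matrices. It retains their logarithmic error factors and probability bounds, and needs neither
their condition on the third moments nor their alternative restriction on the spectral
parameter. As in their work, the starting point is the entrywise local law. The passage to
arbitrary vectors uses the behaviour of the resolvent under a change of sign of one row and
column, together with a third-order Taylor formula. We also give a short derivation, by
counting eigenvalues, of their estimates on the outliers and the extremal bulk eigenvalues of a
finite-rank deformation.
\end{abstract}

\section{Introduction}

Wigner's theorem \cite{Wig} says that the eigenvalues of a large Hermitian matrix $H$ with
independent entries are distributed according to the semicircle law. Local versions of this
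theorem, beginning with \cite{ESY}, compare the resolvent $G(z)=(H-z)^{-1}$ with the Stieltjes
transform $m(z)$ of the semicircle law when $\im z$ is barely larger than the eigenvalue
spacing. Erd\H{o}s, Yau, and Yin \cite{EYY} obtained optimal bounds on the individual entries
of $G-mI$. To study a deformation $H+A$ of finite rank one needs the same bounds on
\begin{equation}\label{quantity}
\langle \bv,(G(z)-m(z)I)\bw\rangle
\end{equation}
for arbitrary deterministic unit vectors $\bv,\bw$. This is the \emph{isotropic} local law.
Summing the entrywise bounds may lose a factor $N$, so the problem is to exhibit a
cancellation among the entries.

Knowles and Yin \cite{KY} proved the isotropic law from the entrywise one by comparing $H$ with
a Gaussian matrix. The third moments of the entries are an obstacle to this comparison. They
assumed either that these vanish or that $z$ lies in a smaller domain, and the second case
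required a long additional analysis. Bloemendal, Erd\H{o}s, Knowles, Yau, and Yin \cite{BEKYY}
removed both conditions. They also start from the entrywise law, and estimate high moments of
\eqref{quantity} by a graphical expansion. A third method \cite{KY2} combines an interpolation
between ensembles with an induction on $\im z$. He, Knowles, and Rosenthal \cite{HKR} prove the
entrywise and isotropic laws together, for more general models, using a cumulant expansion,
self-improving bounds, a stability analysis, and again an induction on $\im z$. The results of
\cite{BEKYY,KY2,HKR} are stated with error factors $N^{\eps}$ and polynomially small
exceptional probabilities. See \cite{BK} for a survey, and \cite{HHW,HK} for recent isotropic
laws for sparse matrices.

In this paper we show that the isotropic law follows from the entrywise law by one elementary
moment inequality, applied twice. We prove the following.
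\begin{itemize}
\item[(R1)] The isotropic law of \cite[Theorem 2.2]{KY}, without its two side conditions
(Theorem \ref{thm:iso}).
\item[(R2)] The location of the outliers and the sticking of the extremal bulk eigenvalues of
$H+A$, as in \cite[Theorem 2.7]{KY} (Theorem \ref{thm:def}).
\end{itemize}
The only result on random matrices used for (R1) is the entrywise law of \cite{EYY}, which is
also the input of \cite{KY}. Given that law, we work at one fixed $z$ and never differentiate
more than three times. We need no Gaussian ensemble, minors, Ward identity, cumulants, graphs,
or self-consistent equation for $G$. For (R2) we also use the eigenvalue rigidity of
\cite{EYY}. We do not revisit the limiting distribution of the outliers,
\cite[Theorem 2.14]{KY}.

\subsection{Outline and sketch of proofs}

Section \ref{sec:results} contains the statements. Section \ref{sec:iso} contains the proof of
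the isotropic law, which has three steps. Let $X$ be the real part of \eqref{quantity} and let
$p$ be even.
\begin{enumerate}
\item[(i)] Up to a harmless diagonal term, $X=\sum_i Z_i$, where $Z_i$ is the contribution of
the off-diagonal entries in row $i$ of $G$. In $\E X^p=\sum_i\E Z_iX^{p-1}+\cdots$ we replace
$X$ by $X_i$, obtained by deleting the $i$-th coordinates of $\bv$ and $\bw$. H\"older's
inequality controls the error.
\item[(ii)] Changing the sign of row and column $i$ of $H$ changes the sign of $Z_i$ and
preserves $X_i$. Thus $Z_iX_i^{p-1}$ is an odd function of that row, and its expectation
vanishes if the entries have symmetric laws.
\item[(iii)] For general laws we reverse the signs one entry at a time. Linear terms have mean
zero and quadratic terms cancel, so each of the $N-1$ reversals costs a factor $N^{-3/2}$. The
resulting $N^{-1/2}$ compensates for $\sum_i|v_i|\le N^{1/2}$.
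\end{enumerate}
Since only one row is changed, the third moments cause no difficulty. The argument upgrades a
bound for $\bv$ a basis vector to a bound for general $\bv$. We use it once for each of the
two vectors.

Several ingredients have precedents. Step (i) is a familiar device from Stein's method; compare
\cite{Ch2}. Step (iii) is Lindeberg's replacement, brought to random matrices in \cite{Ch1}.
Bounding a moment of \eqref{quantity} in terms of itself goes back to \cite{KY}, and taking a
supremum over the vectors in such a bound appears in \cite{KY2}. The gain from an index that
occurs an odd number of times is central to \cite{BEKYY}, the work closest to ours, and to
\cite{SX,HHW}; there it is extracted from expansions. An exact symmetry, exchangeability, is
used to derive an isotropic law in \cite{BKY}. Our contribution is to obtain the gain directly
from the reflection in step (ii), in a form that closes the moment estimate.

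In Section \ref{sec:def} we prove (R2). The usual determinant equation for the eigenvalues of
$H+A$ (see \cite{BGN,KY}) is replaced by the classical inertia formula for block matrices
\cite{Hay}. This counts the eigenvalues above a given point, and makes the continuity
arguments of \cite[Section 6]{KY} unnecessary.

\section{Results}\label{sec:results}

\subsection{The setup}

Fix $\vartheta>0$ and $\Sigma\ge3$. A \emph{Wigner matrix} is an $N\times N$ Hermitian matrix
$H=(h_{ij})$ whose entries $h_{ij}$, $i\le j$, are independent and centred, obey
\begin{equation}\label{tail}
\P\bigl(\sqrt N|h_{ij}|\ge x\bigr)\le\vartheta^{-1}\exp(-x^\vartheta)\qquad(x\ge0),
\end{equation}
and are normalized in one of two ways.
\begin{itemize}
\item \emph{Real case:} $H$ is real, $\E h_{ii}^2=2/N$, and $\E h_{ij}^2=1/N$ for $i\ne j$.
\item \emph{Complex case:} $\E|h_{ij}|^2=1/N$ for all $i,j$, and $\E h_{ij}^2=0$ for $i\ne j$.
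\end{itemize}
The entries may have different laws. The class of Wigner matrices is closed under transposition
and under changing the sign of a pair $h_{ij},h_{ji}$.

Throughout, $N$ is large. Constants $C,c>0$ and the lower bound on $N$ may depend on
$\vartheta$, $\Sigma$, and other parameters declared fixed. They never depend on the law of
$H$, on $z$, or on the vectors. We write $a\asymp b$ for $ca\le b\le Ca$, and set
$\varphi=(\log N)^{\log\log N}$.

\begin{definition}
For $\zeta>0$, an event has \emph{$\zeta$-high probability} if its complement has probability
at most $N^C\exp(-\varphi^\zeta)$.
\end{definition}

For $z=E+\ii\eta$ let
\[
G(z)=(H-z)^{-1},\qquad m(z)=\int\frac{\varrho(x)}{x-z}\,dx,\qquad
\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}.
\]
Recall that $m^2+zm+1=0$ and $|m|\le1$. We use
$\langle\bv,\bw\rangle=\sum_i\bar v_iw_i$ and the standard basis $\be_1,\dots,\be_N$ of $\C^N$.

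\subsection{The isotropic local semicircle law}

Define
\[
\bS(\zeta)=\bigl\{z:|E|\le\Sigma,\ \varphi^\zeta N^{-1}\le\eta\le\Sigma\bigr\},\qquad
\Psi(z)=\sqrt{\frac{\im m(z)}{N\eta}}+\frac1{N\eta}.
\]

\begin{theorem}[Isotropic local semicircle law]\label{thm:iso}
For every fixed $\zeta>0$ there is a constant $C_\zeta$ with the following property. If
$z\in\bS(C_\zeta)$ and $\bv,\bw\in\C^N$ are deterministic, then with $\zeta$-high probability
\begin{equation}\label{iso}
\bigl|\langle\bv,G(z)\bw\rangle-m(z)\langle\bv,\bw\rangle\bigr|
\le\varphi^{C_\zeta}\Psi(z)\|\bv\|\|\bw\|.
\end{equation}
\end{theorem}

In \cite[Theorem 2.2]{KY} this is proved if the third moments of the entries vanish, or if
$\Psi(z)^3\le\varphi^{-C}N^{-1/2}$ for a large constant $C$. Theorem \ref{thm:iso} contains
both cases.

\begin{remark}\label{rem:net}
Since $\im m/\eta=\int\varrho(x)|x-z|^{-2}dx\ge c$ on $\bS(\zeta)$, we have
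\begin{equation}\label{Psi}
cN^{-1/2}\le\Psi(z)\le2(N\eta)^{-1/2}.
\end{equation}
Moreover $G$, $m$, and $\Psi$ are $N^C$-Lipschitz there. A union bound over a fine grid
therefore shows that, for given $\bv$ and $\bw$, \eqref{iso} holds for all
$z\in\bS(C_\zeta)$ simultaneously, after increasing $C_\zeta$.
\end{remark}

\subsection{Finite-rank deformations}

Let $V$ be a deterministic $N\times k$ matrix with $V^*V=I$. Let $D$ be a deterministic
diagonal matrix with nonzero real entries $d_1\le\dots\le d_k$, which may depend on $N$. Write
$\lambda_1\le\dots\le\lambda_N$ for the eigenvalues of $H$ and $\mu_1\le\dots\le\mu_N$ for
those of
\[
\widetilde H=H+VDV^*.
\]
Put $k^\pm=\#\{i:\pm d_i>1\}$ and $\theta(d)=d+1/d$. Let $\alpha(i)=N-k+i$ if $d_i>1$ and
$\alpha(i)=i$ if $d_i<-1$.

\begin{theorem}[Eigenvalue locations]\label{thm:def}
Fix $\zeta,K>0$, $k\in\mathbb N$, and $\mathfrak b\in(0,1/3)$. There are constants $C_2,C_3$
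with the following property. Let $1\le\psi\le N^{\mathfrak b}$, and assume that
\[
|d_i|\le\Sigma-1,\qquad\bigl||d_i|-1\bigr|\ge\varphi^{C_2}\psi N^{-1/3}\qquad(i=1,\dots,k).
\]
Then, with $\zeta$-high probability,
\begin{align}
|\mu_{\alpha(i)}-\theta(d_i)|&\le\varphi^{C_3}N^{-1/2}(|d_i|-1)^{1/2}
&&\text{if }|d_i|>1,\label{outlier}\\
|\mu_\alpha-\lambda_{\alpha+k^+}|&\le\psi^{-1}N^{-2/3}
&&\text{if }N-\varphi^K\le\alpha\le N-k^+,\label{stick}\\
|\mu_\alpha-\lambda_{\alpha-k^-}|&\le\psi^{-1}N^{-2/3}
&&\text{if }k^-<\alpha\le\varphi^K.\label{stick2}
\end{align}
\end{theorem}

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

We abbreviate $Y=G-mI$ and $Y_{\bv\bw}=\langle\bv,Y\bw\rangle$, and similarly for other
matrices. In a subscript, $i$ stands for $\be_i$. We write $\|\cdot\|_p$ for the $L^p$ norm of
a random variable. Let
\[
\cE=\{0,\be_1,\dots,\be_N\},\qquad\cB=\{\bv\in\C^N:\|\bv\|\le1\}.
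\]
Both sets contain the basis vectors and are stable under setting a coordinate to zero. The
theorem will follow from two applications of the next result.

\begin{proposition}\label{prop:main}
Let $\cW$ be $\cE$ or $\cB$. Let $\eta\ge N^{-1}$, let $p\ge12$ be even, and let
\begin{equation}\label{param}
N^{-1/2}\le\delta\le\eps\le1,\qquad p\delta\le1.
\end{equation}
Suppose that for every Wigner matrix $H$ and every $\bw\in\cW$ the event
\begin{equation}\label{event}
\max_{i,j}|h_{ij}|\le\delta,\qquad\max_{i,j}|Y_{ij}|\le\eps,\qquad\max_i|Y_{i\bw}|\le\eps
\end{equation}
has probability at least $1-N^{-10p}$. Then for every Wigner matrix $H$, every $\bv\in\cB$, and
every $\bw\in\cW$,
\[
\|Y_{\bv\bw}\|_p\le Cp^3(\sqrt N\delta)^3\eps,
\]
where $C$ depends only on $\vartheta$.
\end{proposition}

\subsection{Preliminaries}

We quote \cite[Theorem 2.1]{EYY}, in the form in which it is also used in \cite{KY}.

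\begin{theorem}[Entrywise local law]\label{thm:entry}
For every fixed $\zeta>0$ there is a constant $C_\zeta$ such that, with $\zeta$-high
probability, $\|H\|\le2+\varphi^{C_\zeta}N^{-2/3}$ and
$\max_{i,j}|Y_{ij}(z)|\le\varphi^{C_\zeta}\Psi(z)$ for all $z\in\bS(C_\zeta)$.
\end{theorem}

\begin{remark}\label{rem:norm}
The statement in \cite{EYY}, where we take $L=C\log\log N$, assumes that the variances in each
row sum to one and that $|E|\le5$, $\eta\le10$. Neither convention matters. In the real case,
apply it to $H/s$ at $z/s$, with $s=(1+1/N)^{1/2}$. From $|m'|\le1/\eta$ we get
$|m(z/s)-m(z)|\le C/(N\eta)$ and $\Psi(z/s)\le C\Psi(z)$, which settles $|z|\le4$. If
$\|H\|\le3$, then $Y_{ij}$ is holomorphic for $|z|>3$, vanishes at infinity, and has bounded
derivative on the circle $|z|=4$. The bound at the points of this circle with
$\eta\ge N^{-1/2}$, together with $Y(\bar z)=Y(z)^*$, gives
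$|Y_{ij}|\le C\varphi^{C_\zeta}N^{-1/2}$ on the whole circle. The maximum principle and
\eqref{Psi} then settle $|z|\ge4$.
\end{remark}

\subsection{Estimate of a third derivative}

This subsection is deterministic. Let $H$ be Hermitian and $i\ne j$. For real $t$, let $H(t)$
be $H$ with $h_{ij}$ and $h_{ji}$ multiplied by $t$. Define $G(t)$ and $Y(t)$ from $H(t)$, at
the given $z$; symbols without an argument refer to $t=1$. For $\bx,\by\in\cB$ with
$x_i=y_i=0$ and for $\omega\in\C$, set
\begin{equation}\label{f}
A(t)=\re\bigl(\omega\,G(t)_{i\by}\bigr),\qquad B(t)=\re Y(t)_{\bx\by},\qquad f=AB^{p-1}.
\end{equation}

\begin{lemma}\label{lem:third}
Let $p\ge12$ and assume \eqref{param}. Suppose that $|h_{ij}|\le\delta$ and that
$|Y_{ab}|,|Y_{a\by}|\le\eps$ for $a,b\in\{i,j\}$. Put
\[
\Lambda=\eps+|B(1)|+|Y_{\bx i}|+|Y_{\bx j}|,\qquad\rho=1+|y_j|/\eps.
\]
Then, with an absolute constant $C$,
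\[
\sup_{|t|\le1}|f'''(t)|\le C|\omega|\,p^3\delta^3\eps\rho^2\,
\Lambda^3\bigl(|B(1)|+C\delta\Lambda\bigr)^{p-4}.
\]
\end{lemma}

\begin{proof}
Note that $\delta\le1/12$ and $\delta\rho\le\eps\rho\le2$. Since $x_i=y_i=0$ and $|m|\le1$,
\begin{equation}\label{four}
|G_{i\by}|\le\eps,\qquad|G_{j\by}|\le\eps\rho,\qquad|G_{\bx i}|\le\Lambda,\qquad
|G_{\bx j}|\le\Lambda+1\le2\Lambda/\eps.
\end{equation}
Let $\Delta=H(1)-H(0)$ and $T_k=(G\Delta)^kG$. The matrix $\Delta$ is supported on the
$2\times2$ block indexed by $\{i,j\}$ and has norm at most $\delta$. The same block of $G$ has
norm at most $3$. Hence, for $k\ge1$ and any vectors $\bu,\bu'$,
\[
|(T_k)_{\bu\bu'}|\le(3\delta)^k\bigl(|G_{\bu i}|+|G_{\bu j}|\bigr)
\bigl(|G_{i\bu'}|+|G_{j\bu'}|\bigr).
\]
In particular, the expansion $G(t)=\sum_{k\ge0}(1-t)^kT_k$ converges for $|1-t|<4$. By
\eqref{four}, for $k\ge1$,
\[
|(T_k)_{i\by}|\le6(3\delta)^k\eps\rho,\qquad|(T_k)_{\bx\by}|\le6(3\delta)^k\Lambda\rho.
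\]
For $k=1$ the factor $\rho$ can be dropped from the second bound, because $\Delta$ has zero
diagonal:
\[
|(T_1)_{\bx\by}|\le\delta\bigl(|G_{\bx i}||G_{j\by}|+|G_{\bx j}||G_{i\by}|\bigr)
\le4\delta\Lambda.
\]
Summing the series and using $\delta\rho\le2$, we find for $|t|\le1$ that
\begin{align*}
|A|&\le C|\omega|\eps,&|A^{(r)}|&\le C|\omega|\delta^r\eps\rho&&(r=1,2,3),\\
|B'|&\le C\delta\Lambda,&|B^{(r)}|&\le C\delta^r\Lambda\rho&&(r=2,3),
\end{align*}
and consequently $|B|\le|B(1)|+C\delta\Lambda\le C\Lambda$.

Regard $f$ as a product of $p$ factors, so that $f'''$ is a sum of $p^3$ terms. In each term at
least $p-4$ factors $B$ are not differentiated. Bound $p-4$ of them by
$|B(1)|+C\delta\Lambda$, and let each of the other three factors $B$ contribute its bound
proportional to $\Lambda$. The factor $\rho$ occurs at most twice: once from $A$, and once from
a factor $B$ differentiated more than once. This proves the lemma.
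\end{proof}

On exceptional events we use instead the crude bound
\begin{equation}\label{crude}
\sup_{|t|\le1}|f'''(t)|\le C|\omega|\,p^3|h_{ij}|^3(2N)^{p+3}.
\end{equation}
It holds whenever $\eta\ge N^{-1}$, since then $\|Y(t)\|\le2N$ and
$\|\partial_t^rG(t)\|\le r!\,|h_{ij}|^rN^{r+1}$.

\subsection{Estimate of $Y_{\bv\bw}$: proof of Proposition \ref{prop:main}}

Let $M$ be the supremum of $\|\re Y_{\bv\bw}\|_p$ over all $N\times N$ Wigner matrices, all
$\bv\in\cB$, and all $\bw\in\cW$. Then $M\le2N$, and replacing $\bv$ by $\ii\bv$ shows that
$\|Y_{\bv\bw}\|_p\le2M$. We may assume that $M\ge\eps$. By hypothesis,
\begin{equation}\label{apriori}
\|Y_{i\bw}\|_p\le\eps+2N\cdot N^{-10}\le2\eps\qquad(\bw\in\cW).
\end{equation}

Take $H$, $\bv$, and $\bw$ as in the supremum. Let $\bv^i\in\cB$ and $\bw^i\in\cW$ be $\bv$ and
$\bw$ with the $i$-th coordinate set to zero. Define
\[
X=\re Y_{\bv\bw},\qquad X_i=\re Y_{\bv^i\bw^i},\qquad
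Z_i=\re(\bar v_iY_{i\bw^i})=\re(\bar v_iG_{i\bw^i}).
\]
Since $X=\sum_i\re(\bar v_iw_iY_{ii})+\sum_iZ_i$, we have
\begin{equation}\label{split}
\E X^p=\sum_i\E\bigl[\re(\bar v_iw_iY_{ii})X^{p-1}\bigr]
+\sum_i\E\bigl[Z_i(X^{p-1}-X_i^{p-1})\bigr]+\sum_i\E\bigl[Z_iX_i^{p-1}\bigr].
\end{equation}

\medskip\noindent\textbf{Step (i): the first two sums.}
By \eqref{apriori} and H\"older's inequality, the first sum is at most $2\eps M^{p-1}$. For
the second, note that $X-X_i=\re(\bar v_iY_{i\bw}+w_iY_{\bv^ii})$, so that
\[
\|Z_i\|_p\le2\eps|v_i|,\qquad\|X-X_i\|_p\le2M(|v_i|+|w_i|),\qquad\|X\|_p,\|X_i\|_p\le M.
\]
Using $|a^{p-1}-b^{p-1}|\le p|a-b|(|a|^{p-2}+|b|^{p-2})$ and H\"older's inequality, we bound
the second sum by
\[
8p\,\eps M^{p-1}\sum_i|v_i|(|v_i|+|w_i|)\le16p\,\eps M^{p-1}.
\]

\medskip\noindent\textbf{Step (ii): reflection.}
Fix $i$, and regard $F(H)=Z_iX_i^{p-1}$ as a function of the matrix. Let $J=I-2\be_i\be_i^*$.
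The resolvent of $JHJ$ is $JGJ$. Since $J$ fixes $\bv^i$ and $\bw^i$ and sends $\be_i$ to
$-\be_i$,
\begin{equation}\label{odd}
F(JHJ)=-F(H).
\end{equation}

\medskip\noindent\textbf{Step (iii): one entry at a time.}
The matrix $JHJ$ arises from $H$ by changing the signs of $h_{ij}$ and $h_{ji}$ for all
$j\ne i$. For $j\ne i$, let $H_j$ be the Wigner matrix in which this has been done for the
indices smaller than $j$. Let $f_j(t)$ be the value of $F$ at $H_j$ with its entries $(i,j)$
and $(j,i)$ multiplied by $t$. By \eqref{odd}, telescoping gives
\[
2F(H)=\sum_{j\ne i}\bigl(f_j(1)-f_j(-1)\bigr).
\]
The derivative $f_j'(0)$ is a real-linear function of $h_{ij}$, with bounded coefficients that
are independent of $h_{ij}$. Hence $\E f_j'(0)=0$. Taylor's formula gives
$|f_j(1)-f_j(-1)-2f_j'(0)|\le\frac13\sup_{|t|\le1}|f_j'''(t)|$, and therefore
\begin{equation}\label{taylor}
|\E F(H)|\le\sum_{j\ne i}\E\sup_{|t|\le1}|f_j'''(t)|.
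\end{equation}

Now $f_j$ is the function \eqref{f} for the matrix $H_j$, with $\bx=\bv^i$, $\by=\bw^i$, and
$\omega=\bar v_i$. Let $\Omega$ be the event \eqref{event} for $H_j$ and $\bw^i$. On $\Omega$
Lemma \ref{lem:third} applies, with $\rho=\rho_j=1+|w_j|/\eps$. Because $H_j$ is a Wigner
matrix and $\be_i,\be_j,\bw^i\in\cW$, the definition of $M$ gives $\|B(1)\|_p\le M$ and
$\|\Lambda\|_p\le6M$. By H\"older's inequality and $p\delta\le1$,
\[
\E\Bigl[\Lambda^3\bigl(|B(1)|+C\delta\Lambda\bigr)^{p-4}\Bigr]
\le(6M)^3\bigl((1+6C\delta)M\bigr)^{p-4}\le C'M^{p-1}.
\]
On $\Omega^c$ we use \eqref{crude}. The Cauchy--Schwarz inequality and \eqref{tail} give
$\E[|h_{ij}|^3\mathbf 1_{\Omega^c}]\le C\delta^3N^{-5p}$, and
$(2N)^{p+3}N^{-5p}\le N^{-p/2}\le\eps M^{p-1}$. Altogether,
\[
\E\sup_{|t|\le1}|f_j'''(t)|\le C|v_i|\,\rho_j^2\,p^3\delta^3\eps M^{p-1}.
\]
Since $\sum_i|v_i|\le\sqrt N$ and $\sum_j\rho_j^2\le2N+2\eps^{-2}\le4N$, it follows from
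\eqref{taylor} that the third sum in \eqref{split} is at most
$Cp^3(\sqrt N\delta)^3\eps M^{p-1}$.

Adding the three bounds and taking the supremum over $H$, $\bv$, and $\bw$, we obtain
\[
M^p\le Cp^3(\sqrt N\delta)^3\eps M^{p-1}.
\]
Dividing by $M^{p-1}$ proves the proposition.\qed

\subsection{Conclusion of the proof of Theorem \ref{thm:iso}}

Let $L(\mathcal V,\cW)$ denote the following statement: for every $\zeta>0$ there is a
$C_\zeta$ such that $|Y_{\bv\bw}(z)|\le\varphi^{C_\zeta}\Psi(z)$ with $\zeta$-high probability,
for each Wigner matrix, each $z\in\bS(C_\zeta)$, and each $\bv\in\mathcal V$, $\bw\in\cW$. We
claim that
\begin{equation}\label{upgrade}
L(\cE,\cW)\ \Longrightarrow\ L(\cB,\cW)\qquad\text{for }\cW=\cE\text{ and for }\cW=\cB.
\end{equation}

Given $\zeta$, choose $K\ge2\zeta/\vartheta+1$ so large that it serves as the constant
$C_{2\zeta}$ in $L(\cE,\cW)$. Let $z\in\bS(2K+1)$, let $p$ be an even integer in
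$[\varphi^\zeta,\varphi^\zeta+2]$, and set
\[
\delta=\varphi^{2\zeta/\vartheta}N^{-1/2},\qquad\eps=\varphi^K\Psi(z).
\]
Then \eqref{param} holds by \eqref{Psi}. By \eqref{tail}, $L(\cE,\cW)$, and a union bound, the
event \eqref{event} fails with probability at most $N^C\exp(-\varphi^{2\zeta})$. This is less
than $N^{-10p}$, because $\varphi^\zeta/\log N\to\infty$. Proposition \ref{prop:main} gives
$\|Y_{\bv\bw}\|_p\le\varphi^{K'}\Psi(z)$ for a constant $K'$. By Markov's inequality,
\[
\P\bigl(|Y_{\bv\bw}|>\varphi^{K'+1}\Psi(z)\bigr)\le\varphi^{-p}\le\exp(-\varphi^\zeta),
\]
which proves \eqref{upgrade}.

Finally, $H^T$ is a Wigner matrix with resolvent $G^T$, and $Y_{i\bw}=(Y^T)_{\bar\bw i}$. Hence
$L(\cB,\cE)$ implies $L(\cE,\cB)$. Starting from Theorem \ref{thm:entry}, we get
\[
L(\cE,\cE)\ \Longrightarrow\ L(\cB,\cE)\ \Longrightarrow\ L(\cE,\cB)\ \Longrightarrow\
L(\cB,\cB).
\]
By homogeneity, the last statement is Theorem \ref{thm:iso}.\qed

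\section{Eigenvalue locations: proof of Theorem \ref{thm:def}}\label{sec:def}

Define $\gamma_\alpha\in[-2,2]$ by $\int_{-2}^{\gamma_\alpha}\varrho=\alpha/N$. The rigidity
theorem \cite[Theorem 2.2]{EYY} implies that, with $\zeta$-high probability,
\begin{equation}\label{rigid}
|\lambda_\alpha-\gamma_\alpha|\le\varphi^{C_\zeta}N^{-2/3}\qquad(1\le\alpha\le N).
\end{equation}
The rescaling in Remark \ref{rem:norm} moves the eigenvalues by only $O(1/N)$. We work on the
event, of $\zeta$-high probability by Remark \ref{rem:net}, on which \eqref{rigid} holds and
\begin{equation}\label{block}
\|V^*Y(z)V\|\le k\varphi^{C_\zeta}\Psi(z)\qquad\text{for all }z\in\bS(C_\zeta).
\end{equation}
Replacing $(H,D)$ by $(-H,-D)$ exchanges the two edges. It therefore suffices to prove
\eqref{outlier} for $d_i>1$, and \eqref{stick}.

\subsection{Counting eigenvalues}

Let $n(A,x)$ be the number of eigenvalues of a Hermitian matrix $A$ that exceed $x$. Put
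$C_0=C_\zeta+1$.

\begin{lemma}\label{lem:count}
Suppose that $z=x+\ii\eta\in\bS(C_0)$ and $t\in[1,\Sigma]$ satisfy
\begin{equation}\label{cond}
\min_\alpha|x-\lambda_\alpha|\ge\eta,\qquad
\varphi^{C_0}\Bigl(|m(z)+t^{-1}|+\frac1{N\eta}\Bigr)\le\min_j|d_j-t|.
\end{equation}
Then $n(\widetilde H,x)=n(H,x)+\#\{j:d_j>t\}$.
\end{lemma}

\begin{proof}
We first move to the real axis, as in \cite[Section 6]{KY}. If $\lambda$ is real and
$|\lambda-x|\ge\eta$, then $|(\lambda-x)^{-1}-(\lambda-z)^{-1}|\le2\im(\lambda-z)^{-1}$. Thus,
for a unit vector $\bu$ in the range of $V$, the spectral theorem gives
\[
|G_{\bu\bu}(x)+t^{-1}|\le|G_{\bu\bu}(z)+t^{-1}|+2\im G_{\bu\bu}(z)\le3|G_{\bu\bu}(z)+t^{-1}|.
\]
We have $\Psi\le\im m+2/(N\eta)$ and $\im m\le|m+t^{-1}|$. Since $V^*G(x)V$ is Hermitian,
\eqref{block} and \eqref{cond} yield
\begin{equation}\label{close}
\|V^*G(x)V+t^{-1}\|<\Sigma^{-2}\min_j|d_j-t|\le\min_j|t^{-1}-d_j^{-1}|.
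\end{equation}

Eliminating either diagonal block shows that the matrix
\[
\begin{pmatrix}H-x&V\\V^*&-D^{-1}\end{pmatrix}
\]
is congruent both to $(\widetilde H-x)\oplus(-D^{-1})$ and to
$(H-x)\oplus(-D^{-1}-V^*G(x)V)$. By Sylvester's law of inertia,
\[
n(\widetilde H,x)+\#\{j:d_j<0\}=n(H,x)+n\bigl(-D^{-1}-V^*G(x)V,\,0\bigr).
\]
By \eqref{close} and Weyl's inequality, the last term equals
$n(t^{-1}-D^{-1},0)=\#\{j:d_j<0\}+\#\{j:d_j>t\}$.
\end{proof}

\subsection{The outliers}

Let $d_i>1$, and set
\[
\tau=d_i-1,\qquad\eta=(\tau/N)^{1/2},\qquad r=\varphi^{C_0+1}(N\tau)^{-1/2}.
\]
For $C_2$ large, the bound $\tau\ge\varphi^{C_2}N^{-1/3}$ gives $r=o(\tau)$ and
$\eta+\varphi^{C_\zeta}N^{-2/3}=o(\tau^2)$. The points within distance $r$ of
$\{d_1,\dots,d_k\}$ have measure at most $2kr$. We can therefore choose
$t_-\in[d_i-3kr,d_i)$ and $t_+\in(d_i,d_i+3kr]$ at distance at least $r$ from every $d_j$.

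Let $t=t_\pm$, $x=\theta(t)$, and $z=x+\ii\eta$. Then $z\in\bS(C_0)$ and
$x-2=(t-1)^2/t\asymp\tau^2$, so that $x\ge\lambda_N+\eta$ by \eqref{rigid}. Moreover
$m(x)=-1/t$, and $|m'(x+\ii y)|\le m'(x)=(t^2-1)^{-1}$ for all real $y$. Hence
\[
|m(z)+t^{-1}|+\frac1{N\eta}\le\frac{C\eta}\tau+\frac1{N\eta}\le C(N\tau)^{-1/2},
\]
and \eqref{cond} holds. Lemma \ref{lem:count} gives
\[
n(\widetilde H,\theta(t_+))\le k-i,\qquad n(\widetilde H,\theta(t_-))\ge k-i+1.
\]
Thus $\theta(t_-)<\mu_{N-k+i}\le\theta(t_+)$. Since $0\le\theta'\le C\tau$ on $[t_-,t_+]$, we
conclude that $|\mu_{N-k+i}-\theta(d_i)|\le C\tau r$. This is \eqref{outlier} with
$C_3=C_0+2$.

\subsection{The extremal bulk eigenvalues}

Let $N-\varphi^K\le\alpha\le N-k^+$, and put $\beta=\alpha+k^+$ and $\ell=\psi^{-1}N^{-2/3}$.
By \eqref{rigid} and $2-\gamma_{N-j}\asymp(j/N)^{2/3}$, there is a constant
$C_4=C_4(\zeta,K)$ such that $|\lambda_\beta-2|\le\varphi^{C_4}N^{-2/3}$ and at most
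$\varphi^{C_4}$ eigenvalues of $H$ exceed $\lambda_\beta-2N^{-2/3}$. Set
$\eta=\varphi^{-C_4}\ell/3$. Comparing measures as before, we find
$x_-\in[\lambda_\beta-\ell,\lambda_\beta)$ and $x_+\in(\lambda_\beta,\lambda_\beta+\ell]$ at
distance at least $\eta$ from every eigenvalue of $H$.

Let $z=x_\pm+\ii\eta$, which lies in $\bS(C_0)$ because $\mathfrak b<1/3$. The identity
$(m+1)^2=(2-z)m$ gives $|m(z)+1|\le|z-2|^{1/2}$, and so
\[
|m(z)+1|+\frac1{N\eta}\le C\varphi^{C_4}\psi N^{-1/3}.
\]
Hence \eqref{cond} holds with $t=1$, provided that $C_2\ge C_0+C_4+1$. Lemma \ref{lem:count}
gives
\[
n(\widetilde H,x_+)\le N-\beta+k^+=N-\alpha,\qquad
n(\widetilde H,x_-)\ge N-\beta+1+k^+=N-\alpha+1.
\]
Thus $x_-<\mu_\alpha\le x_+$. This proves \eqref{stick} and completes the proof of Theorem
\ref{thm:def}.\qed

\end{document}
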